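\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\bfOmega}{\boldsymbol{\Omega}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sphi}{\sqrt{\phi_n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Cov}{Cov}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnonumber}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

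\title{A Short Proof of the Higher Dimensional Quasi-Power Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuberger and Kropf extended Hwang's quasi-power theorem, including its speed
of convergence, to random vectors of any dimension. We give a short,
self-contained proof of their result. It rests on a Berry--Esseen inequality
which compares moment generating functions away from the imaginary axes and
contains neither a denominator nor marginal distributions.
\end{abstract}

\maketitle

\section{Introduction}

Many parameters of large combinatorial structures have Gaussian limit laws
although they are not sums of independent random variables. What they share
with such sums is a moment generating function that is close to a high power
of a fixed function. Hwang's ``quasi-power theorem'' shows that this property
alone yields both the limit law and an error bound.

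\begin{theoremnonumber}[Hwang~\cite{Hwang}]
Let $u$ and $v$ be analytic on a disc $\abs{s}\le\tau$ with $u''(0)\ne0$, and
let $\phi_n$ and $\kappa_n$ tend to infinity. If the integer-valued random
variables $\Omega_n$ satisfy
\[
  \E(e^{\Omega_ns})=e^{u(s)\phi_n+v(s)}\bigl(1+O(\kappa_n^{-1})\bigr)
\]
uniformly on this disc, then the distribution function of
$(\Omega_n-u'(0)\phi_n)/\sqrt{u''(0)\phi_n}$ differs from the standard normal
one by $O(\phi_n^{-1/2}+\kappa_n^{-1})$, uniformly on $\R$.
\end{theoremnonumber}

Applications are collected in \cite[Sec.~IX.5]{FS}. For random vectors, the
limit law goes back to Bender and Richmond~\cite{BenderRichmond}. A speed of
convergence was obtained by Heuberger~\cite{Heuberger} in dimension~$2$ and by
Heuberger and Kropf~\cite{HK1,HK2} in every dimension.

This note gives a simpler proof of the latter result, which is
Theorem~\ref{th:quasi-power} below. Section~\ref{sec:inequality} presents the
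Berry--Esseen inequality behind it (Theorem~\ref{th:inequality}). The
inequality is proved in Section~\ref{sec:proof-inequality}, and
Theorem~\ref{th:quasi-power} is deduced in Section~\ref{sec:proof-quasi-power}.
Beyond basic integration theory, we only use Fourier inversion, Cauchy's
estimates and L\'evy's continuity theorem.

Our notation is as follows. Bold letters stand for vectors,
$\norm{\bfs}=\max_j\abs{s_j}$, and $\ip{\bfy}{\bfs}=\sum_jy_js_j$ (without
complex conjugation). Inequalities between vectors hold componentwise. The
bracket $[P]$ is $1$ if $P$ is true and $0$ otherwise. For a random vector
$\bfX$, we put $F_\bfX(\bfx)=\P(\bfX\le\bfx)$ and
$M_\bfX(\bfs)=\E(e^{\ip{\bfX}{\bfs}})$. The Fourier transform of an integrable
function $g$ is $\widehat g(\bft)=\int g(\bfy)e^{-i\ip{\bfy}{\bft}}\,d\bfy$.

\begin{theorem}[Heuberger--Kropf~\cite{HK1,HK2}]\label{th:quasi-power}
Let $\tau>0$, let $u$ and $v$ be analytic on
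$\{\bfs\in\C^m:\norm{\bfs}\le\tau\}$, and let $\phi_n$ and $\kappa_n$ tend to
infinity. Let $\bfOmega_n$ be random vectors in $\R^m$ such that
\begin{equation}\label{eq:hypothesis}
  M_n(\bfs):=\E(e^{\ip{\bfOmega_n}{\bfs}})
  =e^{u(\bfs)\phi_n+v(\bfs)}\bigl(1+O(\kappa_n^{-1})\bigr)
\end{equation}
uniformly for $\norm{\bfs}\le\tau$. Write $\bfmu=\grad u(\bfzero)$ and let
$\Sigma$ be the Hessian of $u$ at $\bfzero$.

Then $(\bfOmega_n-\bfmu\phi_n)/\sphi$ converges in distribution to the
(possibly degenerate) normal law with mean $\bfzero$ and variance-covariance
matrix $\Sigma$. If $\Sigma$ is non-singular and $\Phi_\Sigma$ is the
distribution function of this law, then
\begin{equation}\label{eq:result}
  \sup_{\bfx\in\R^m}\abs[\bigg]{\P\biggl(\frac{\bfOmega_n-\bfmu\phi_n}{\sphi}
  \le\bfx\biggr)-\Phi_\Sigma(\bfx)}=O\biggl(\frac1{\sphi}\biggr).
\end{equation}
\end{theorem}

The original proof generalises an inequality of Sadikova~\cite{Sadikova} by
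means of a non-linear operator, defined through the M\"obius function of the
lattice of set partitions. It also needs a smoothing lemma, an induction over
the marginal distributions, and Taylor expansions in those variables of
integration which are close to zero. Another approach to such bounds is that
of Bhattacharya and Ranga Rao~\cite{BR}, which combines a smoothing lemma with
estimates for the derivatives of characteristic functions up to order $m+1$.
It covers all convex sets; see M\'eliot and Nikeghbali~\cite{MN} for bounds
over convex sets under mod-Gaussian hypotheses.

Our proof needs none of these steps. We majorise the indicator function of a
box by a superposition of exponentials and take expectations. This gives an
upper bound for the probability of the box. The lower bound then follows
because probabilities add up to one.

The ingredients are known. Exponential tilting is Cram\'er's
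device~\cite{Cramer}. Majorants with compactly supported Fourier transform go
back to Beurling and Selberg. Vaaler~\cite{Vaaler} constructs them for
functions of bounded variation, and Graham and Vaaler~\cite{GV} use a majorant
of the truncated exponential to prove a Tauberian theorem. In particular,
Lemma~\ref{lemma:majorant} is not new. Its short proof uses a kernel which
changes sign at the origin. This idea comes from the one-sided inequalities of
Bohman and Prawitz (see Pinelis~\cite{Pinelis}), and Debruyne~\cite{Debruyne}
uses it for a direct proof of the one-dimensional Berry--Esseen inequality.
Hejhal~\cite[\S4]{Hejhal} treats Esseen's lemma in several variables with
Beurling--Selberg functions; there, minorants require an additional
construction. Our contribution is to tilt each orthant separately and to work
with majorants only.

\section{A Berry--Esseen Inequality for Moment Generating Functions}
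\label{sec:inequality}

The hypothesis~\eqref{eq:hypothesis} holds for complex arguments, not only for
purely imaginary ones. The following inequality takes advantage of this.

\begin{theorem}\label{th:inequality}
Let $\bfX$ and $\bfY$ be random vectors in $\R^m$ whose moment generating
functions are finite on $\{\pm1\}^m$. Suppose that $\bfY$ has a density $p$
with $p(\bfy)\le Ae^{-\abs{y_1}-\cdots-\abs{y_m}}$ for all $\bfy\in\R^m$. For
$T\ge1$, set
\[
  \Delta=\max_{\bfa\in\{\pm1\}^m}\int_{\norm{\bft}\le T}
  \abs{M_\bfX(\bfa+i\bft)-M_\bfY(\bfa+i\bft)}\,d\bft+\frac AT.
\]
Then
\[
  \sup_{\bfx\in\R^m}\abs{F_\bfX(\bfx)-F_\bfY(\bfx)}=O(\Delta),
\]
with an implicit constant depending only on $m$.
\end{theorem}

Unlike the inequality in \cite{HK1,HK2}, Theorem~\ref{th:inequality} requires
exponential moments, so it does not replace that inequality in general. In the
setting of Theorem~\ref{th:quasi-power}, these moments exist.

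Let us explain the role of the shifts $\bfa$. Inverting the characteristic
functions directly produces the quotient
\[
  \frac{M_\bfX(i\bft)-M_\bfY(i\bft)}{t_1\cdots t_m}.
\]
Its denominator vanishes on all coordinate hyperplanes, but its numerator need
not. Heuberger and Kropf modify the numerator so that it does. We instead
multiply the distributions by $e^{\ip{\bfa}{\bfy}}$ and the indicator function
by $e^{-\ip{\bfa}{\bfy}}$. Inside the orthant with sign vector $\bfa$, the
indicator function then has integral at most $1$. Its Fourier transform is
therefore bounded, and no denominator arises.

\section{Proof of the Berry--Esseen Inequality}\label{sec:proof-inequality}

We first construct a majorant in dimension one.

\begin{lemma}\label{lemma:majorant}
Let $T>0$, let $I\subseteq\R$ be an interval, and let
$f(y)=e^{-\abs{y}}[y\in I]$. There is a continuous integrable function
$g\ge f$ such that
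\[
  \widehat g(t)=0\quad\text{for }\abs{t}>T
  \qquad\text{and}\qquad
  \int_\R(g-f)=O\Bigl(\frac1T\Bigr),
\]
with an absolute implicit constant.
\end{lemma}

\begin{proof}
Let $Z$ be a random variable whose density $q(z)$ is proportional to
$\sin^4\bigl(\frac{z-1}{4}\bigr)/(z-1)^4$. Then $\E(Z)=1$ and
$\E(Z^2)<\infty$. Up to a shift and a constant factor, $q$ is the Fourier
transform of the fourfold convolution of the indicator function of
$[-\frac14,\frac14]$. Hence $\E(e^{itZ})$ vanishes for $\abs{t}>1$, and so does
its derivative $i\,\E(Ze^{itZ})$.

As $f$ is first non-decreasing and then non-increasing, both
$f_+(y)=\sup_{z\le y}f(z)$ and $f_-=f_+-f$ are non-decreasing with values in
$[0,1]$. By telescoping, this implies
\begin{equation}\label{eq:shift}
  \int_\R\abs{f_\pm(y+h)-f_\pm(y)}\,dy\le\abs{h}\qquad(h\in\R).
\end{equation}
We define
\[
  g(y)=\E\bigl(Zf_+(y+Z/T)-Zf_-(y-Z/T)\bigr).
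\]
Since $\E(Z)=1$, we have
\[
  g(y)-f(y)=\E\Bigl(Z\bigl(f_+(y+Z/T)-f_+(y)\bigr)
  +Z\bigl(f_-(y)-f_-(y-Z/T)\bigr)\Bigr).
\]
By monotonicity, both summands are non-negative, whatever the sign of $Z$.
Thus $g\ge f$, and \eqref{eq:shift} gives $\int(g-f)\le2\,\E(Z^2)/T$. In
particular, $g$ is integrable.

Finally, $g=f_+*k_+-f_-*k_-$ with the integrable kernels
$k_\pm(y)=\mp T^2y\,q(\mp Ty)$, so $g$ is continuous. For $\abs{t}>T$, we have
$\widehat{k_\pm}(t)=\E(Ze^{\pm itZ/T})=0$. By \eqref{eq:shift}, the convolution
theorem for integrable functions applies to $g(\cdot+h)-g$ and yields
$(e^{ith}-1)\widehat g(t)=0$ for all $h$. Hence $\widehat g(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inequality}]
Let $B=I_1\times\cdots\times I_m$, where each $I_j$ is an interval contained in
$(-\infty,0]$ or in $[0,\infty)$; set $a_j=-1$ or $a_j=1$ accordingly. Let
$f_j\le g_j$ be the functions of Lemma~\ref{lemma:majorant} for $I_j$, and put
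$f(\bfy)=\prod_jf_j(y_j)$ and $g(\bfy)=\prod_jg_j(y_j)$. Then
\[
  [\bfy\in B]=f(\bfy)e^{\ip{\bfa}{\bfy}}\le g(\bfy)e^{\ip{\bfa}{\bfy}}=:G(\bfy).
\]
From $\int f_j\le1$ and $T\ge1$, we obtain
\[
  \int(g-f)=\prod_j\int g_j-\prod_j\int f_j=O\Bigl(\frac1T\Bigr)
  \qquad\text{and}\qquad
  \abs{\widehat g}\le\int g=O(1).
\]
As $g$ is continuous and $\widehat g$ vanishes for $\norm{\bft}>T$, Fourier
inversion gives
\[
  G(\bfy)=\frac1{(2\pi)^m}\int_{\norm{\bft}\le T}\widehat g(\bft)\,
  e^{\ip{\bfy}{\bfa+i\bft}}\,d\bft
\]
for every $\bfy$. By Fubini's theorem, it follows that
\begin{align*}
  \P(\bfX\in B)-\P(\bfY\in B)
  &\le\bigl(\E G(\bfX)-\E G(\bfY)\bigr)+\bigl(\E G(\bfY)-\P(\bfY\in B)\bigr)\\
  &=\frac1{(2\pi)^m}\int_{\norm{\bft}\le T}\widehat g(\bft)\,
    (M_\bfX-M_\bfY)(\bfa+i\bft)\,d\bft\\
  &\qquad+\int_{\R^m}(g-f)(\bfy)\,e^{\ip{\bfa}{\bfy}}p(\bfy)\,d\bfy.
\end{align*}
Since $e^{\ip{\bfa}{\bfy}}p(\bfy)\le A$, we conclude that
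\begin{equation}\label{eq:one-sided}
  \P(\bfX\in B)-\P(\bfY\in B)\le C\Delta
\end{equation}
for a constant $C>0$ depending only on $m$.

Now fix $\bfx\in\R^m$. Cut the $j$th axis at $0$ and at $x_j$, assigning each
cut point to the interval on its left. This partitions $\R^m$ into at most
$3^m$ boxes of the above form. Both $\{\bfy:\bfy\le\bfx\}$ and its complement
are unions of some of these boxes. Summing \eqref{eq:one-sided} over each of
the two unions yields
\[
  F_\bfX(\bfx)-F_\bfY(\bfx)\le3^mC\Delta
  \qquad\text{and}\qquad
  \bigl(1-F_\bfX(\bfx)\bigr)-\bigl(1-F_\bfY(\bfx)\bigr)\le3^mC\Delta.
  \qedhere
\]
\end{proof}

\section{Proof of the Quasi-Power Theorem}\label{sec:proof-quasi-power}

It remains to expand the moment generating function, which we do essentially
as in \cite{Hwang,HK1}. Throughout this section, $n$ is sufficiently large, and
constants may depend on $m$, $\tau$, $u$ and $v$.

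\begin{proof}[Proof of Theorem~\ref{th:quasi-power}]
Being finite for $\norm{\bfs}\le\tau$, the function $M_n$ is analytic for
$\norm{\bfs}<\tau$. Define $R_n$ by
\begin{equation}\label{eq:R}
  M_n(\bfs)=e^{(u(\bfs)-u(\bfzero))\phi_n}R_n(\bfs).
\end{equation}
Then $R_n(\bfzero)=1$, and dividing \eqref{eq:hypothesis} by its value at
$\bfzero$ shows that $R_n(\bfs)=O(1)$ for $\norm{\bfs}\le\tau$. By Cauchy's
estimates, the first and second derivatives of $R_n$ are $O(1)$ for
$\norm{\bfs}\le\tau/2$. In particular, $R_n(\bfs)=1+O(\norm{\bfs})$ there.
Differentiating the logarithm of \eqref{eq:R} at $\bfzero$ gives
$\E(\bfOmega_n)=\bfmu\phi_n+O(1)$ and $\Cov(\bfOmega_n)=\Sigma\phi_n+O(1)$.
Hence $\bfmu$ is real, and $\Sigma$ is real and positive semi-definite.

Let $\bfX=(\bfOmega_n-\bfmu\phi_n)/\sphi$, and let $\bfY$ be normal with
$M_\bfY(\bfs)=\exp(\frac12\bfs^\top\Sigma\bfs)$. For
$\norm{\bfs}\le\tau\sphi/2$, Taylor expansion of $u$ in \eqref{eq:R} yields
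\[
  M_\bfX(\bfs)=M_\bfY(\bfs)\,e^{r_n(\bfs)}R_n\Bigl(\frac{\bfs}{\sphi}\Bigr)
  \qquad\text{with}\qquad
  \abs{r_n(\bfs)}\le\frac{c\norm{\bfs}^3}{\sphi}
\]
for some constant $c>0$. As
$\abs{e^rR-1}\le\abs{r}e^{\abs{r}}\abs{R}+\abs{R-1}$, we obtain
\begin{equation}\label{eq:difference}
  \abs{M_\bfX(\bfs)-M_\bfY(\bfs)}
  =O\biggl(\frac{\norm{\bfs}^3+\norm{\bfs}}{\sphi}\,
  \abs{M_\bfY(\bfs)}\exp\Bigl(\frac{c\norm{\bfs}^3}{\sphi}\Bigr)\biggr)
\end{equation}
in the same range. For fixed $\bfs=i\bft$, this tends to zero. L\'evy's
continuity theorem thus proves convergence in distribution, whether or not
$\Sigma$ is singular.

Now let $\Sigma$ be non-singular, with smallest eigenvalue $\sigma>0$. We apply
Theorem~\ref{th:inequality} with
\[
  T=\delta\sphi\ge1,\qquad
  \delta=\min\Bigl\{\frac\tau4,\frac\sigma{8c}\Bigr\}.
\]
The Gaussian density of $\bfY$ satisfies the hypothesis of that theorem with an
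$A$ independent of $n$, so $A/T=O(\phi_n^{-1/2})$. Let $\bfs=\bfa+i\bft$ with
$\bfa\in\{\pm1\}^m$ and $\norm{\bft}\le T$. Then
$\norm{\bfs}^2=1+\norm{\bft}^2$ and $\norm{\bfs}\le2T\le\tau\sphi/2$. Thus
$M_\bfX(\bfa)$ is finite and \eqref{eq:difference} applies, with
\begin{gather*}
  \frac{c\norm{\bfs}^3}{\sphi}\le2c\delta\norm{\bfs}^2
  \le\frac\sigma4\bigl(1+\norm{\bft}^2\bigr),\\
  \abs{M_\bfY(\bfs)}
  =\exp\Bigl(\frac12\bfa^\top\Sigma\bfa-\frac12\bft^\top\Sigma\bft\Bigr)
  =O\bigl(e^{-\sigma\norm{\bft}^2/2}\bigr).
\end{gather*}
Consequently,
\[
  \Delta=O\biggl(\frac1{\sphi}\int_{\R^m}(1+\norm{\bft})^3
  e^{-\sigma\norm{\bft}^2/4}\,d\bft+\frac1{\sphi}\biggr)
  =O\biggl(\frac1{\sphi}\biggr),
\]
which proves \eqref{eq:result}.
\end{proof}

\end{document}
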